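# The price of universality in outlier hypothesis testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Among $M$ independent sequences, $T<M/2$ are outliers, and neither the nominal law nor the outlier law is known. We determine the exact minimax error exponent for every fixed $M$, every $T$ and every Bhattacharyya separation, on discrete and continuous alphabets. For identically distributed outliers there is a phase transition. If $T(M-2T)>M$, a single test attains the exponent of an oracle that knows both laws, for every pair of laws up to an explicit and sharp separation threshold. Below that threshold, for full-support laws on a finite alphabet, its error probability is within a constant factor of the oracle's. If $T(M-2T)\le M$, no such range exists. We also find the exact minimax exponent for an unknown number of outliers in an explicit range of separations, and show that the generalized likelihood ratio test is strictly suboptimal.

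## 1. The problem and what was known

The alphabet $\mathcal X$ is a standard Borel space, for example a finite set or $\mathbb R^d$. A *model* $P$ consists of a *label* $S\subset\{1,\dots,M\}$, a nominal law $\nu$, and outlier laws $\mu_i$ for $i\in S$. We observe $M$ independent i.i.d. sequences of length $n$. Sequence $i$ has law $P_i=\mu_i$ if $i\in S$, and $P_i=\nu$ otherwise. A model is *identical* if all $\mu_i$ equal one law $\mu$. *General* models have no such restriction.

A test $\delta=(\delta_n)$ estimates $S$. Its error probability and exponent are
$$\mathrm{err}_n(\delta,P)=\Pr\nolimits_P(\delta_n\ne S),\qquad \mathcal E(\delta,P)=\liminf_{n\to\infty}-\tfrac1n\log \mathrm{err}_n(\delta,P).$$
Let $\rho(\lambda,\lambda')=\int\sqrt{d\lambda\,d\lambda'}$, and let $B=-\log\rho$ be the Bhattacharyya distance. The *separation* of a model is
$$b(P)=\min_{i\in S}2B(\mu_i,\nu)\in[0,\infty],$$
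with $b(P)=\infty$ if $S=\emptyset$. The *minimax exponent* of a class $\mathcal C$ of models at level $b>0$ is
$$\sup_\delta\ \inf\{\mathcal E(\delta,P):P\in\mathcal C,\ b(P)\ge b\}.$$

The best previous results are the following.

* Li, Nitinawarat and Veeravalli [1] introduced the problem on finite alphabets. For a known number of identical outliers, an oracle that knows $(\mu,\nu)$ has optimal exponent $2B(\mu,\nu)$, and knowing $\nu$ alone suffices. With neither law known, they showed that the generalized likelihood ratio test (GLRT) has a positive exponent, which tends to $2B$ as $M\to\infty$. For $M=3$, $T=1$, they showed that no test attains $2B$ for all pairs.
* Zhou, Wei and Hero [2] proved first- and second-order optimality results at fixed $M$ under the generalized Neyman–Pearson criterion. This criterion, which they call a compromise, forces the test to reject with probability tending to one when the laws are close. They list other criteria and continuous alphabets as open directions.
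* Geiger, Koch, Mihaljević and Toller [3] attain $2B$ when $M/n\to\infty$, $\log M=o(n)$ and $T=o(M)$. At fixed $M$ they attain it only for a weaker "typical" exponent.
* Low-complexity tests [4, 5] and tests for continuous data [6, 7] come with lower bounds on their exponents. Exact exponents are known for a sequential formulation [8].

To our knowledge, the minimax exponent was not known for any fixed $M$. Nor was it known whether the GLRT is minimax, or whether the oracle exponent can be attained at fixed $M$ over a nonparametric class of pairs. We answer these three questions.

Our tests are weighted GLRTs, a device due to Feder and Merhav [9] and Levitan and Merhav [10]. We reach general alphabets through slowly refining partitions, as in Tusnády [12]. Asking one test to be minimax at several levels at once follows Bell and Kochman [11]. The main new ingredients are sharp inequalities for four distributions (Lemma 3) and the matching constructions.

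## 2. Results

Fix integers $1\le T<M/2$ and put
$$p=T-1,\qquad q=M-T-1,\qquad N=M-2T,\qquad \kappa=\sqrt{pq}.$$
For $b\in[0,\infty]$ define $\theta\in[0,\pi/2]$ by $\cos^2\theta=e^{-b}$. For $s\ge0$ and $t>0$ let
$$F_{s,t}(b)=\min_{\substack{0\le x,y\le\pi/4\\ x+y\le\theta}}\Big\{-2\log(\cos\theta+2\sin x\sin y)-s\log\cos2y-t\log\cos2x\Big\},$$
where the middle term is omitted if $s=0$. For $s,t>0$ let
$$G_{s,t}(b)=\min_{\alpha,\beta\ge0,\ \alpha+\beta=\theta}\{-s\log\cos\beta-t\log\cos\alpha\}.$$
Both functions are finite and continuous on $[0,\infty]$. Indeed, $e^{-F}$ and $e^{-G}$ are positive maxima of continuous functions over compact sets that vary continuously with $\theta$.

The minimizer in $G$ satisfies $s\tan\beta=t\tan\alpha=:\tau$. Hence $\tan\theta=(s+t)\tau/(st-\tau^2)$ and
$$e^b=\frac{(1+\tau^2/s^2)(1+\tau^2/t^2)}{(1-\tau^2/(st))^2},\qquad e^{G_{s,t}(b)}=\Big(1+\frac{\tau^2}{s^2}\Big)^{s/2}\Big(1+\frac{\tau^2}{t^2}\Big)^{t/2}.\tag{1}$$
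As $b$ goes from $0$ to $\infty$, $\tau$ increases from $0$ to $\sqrt{st}$. Since $dG/d\theta=\tau$ and $db/d\theta=2\tan\theta$,
$$G_{s,t}'(b)=\frac{st-\tau^2}{2(s+t)}.\tag{2}$$
So $G_{s,t}$ is increasing and strictly concave, with $G_{s,t}(0)=0$.

**Theorem 1 (the minimax exponent).** *Let $|\mathcal X|\ge4$ and $0<b\le\infty$. With exactly $T$ outliers, the minimax exponents of the identical and general classes are*
$$E_{\rm id}(b)=\min\{F_{p,q}(b),\ T F_{0,N/T}(b)\},\qquad E_{\rm gen}(b)=\min\{F_{0,q}(b),\ T F_{0,N/T}(b)\}.$$
*Both suprema over tests are attained.*

For one outlier the exponent is $F_{0,M-2}(b)$, which Lemma 5 gives in closed form. It is asymptotic to $(1-2/M)b$ as $b\to0$. At $b=\infty$, where the oracle never errs, it equals $\log(M-1)+(M-2)\log\frac{M-1}{M-2}$.

The next test does not need to know $b$. For $T\ge2$ put
$$H(b)=\min_{\sigma\ge0}\{\sigma-\log(e^{-b}+\sigma/\kappa)\}=\begin{cases}b,&b\le\log\kappa,\\ 1+\log\kappa-\kappa e^{-b},&b\ge\log\kappa.\end{cases}$$
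Let $A=G_{2,M-2}$ if $T=1$, and $A=\min\{G_{2T,N},H\}$ if $T\ge2$. Then $A(b)>0$ for all $b>0$.

On a finite alphabet, define $\delta^*$ by maximizing
$$(\text{likelihood of the data under }S,\mu,\nu)\cdot e^{\,nA(2B(\mu,\nu))}$$
over $|S|=T$, $\mu$ and $\nu$, and reporting $S$. On a general alphabet, $\delta^*$ first quantizes the data as in Lemma 1.

**Theorem 2 (one test for all pairs).** *Every identical model with $T$ outliers satisfies $\mathcal E(\delta^*,P)\ge A(b(P))$. On a finite alphabet, for every $n$,*
$$\mathrm{err}_n(\delta^*,P)\le(n+1)^{M|\mathcal X|}e^{-nA(b(P))}.$$
*Moreover, $A(b)=E_{\rm id}(b)$ whenever $e^b\le2M/N$ and, if $T\ge2$, also $e^b\le\kappa$.*

Let $\bar b=\max\{b\ge0:G_{2T,N}(b)\ge b\}$. By (2), $G_{2T,N}'(0)=TN/M$, so $\bar b>0$ exactly when $TN>M$. Define
$$b^*=\begin{cases}\min\{\bar b,\log\kappa\},&T(M-2T)>M,\\0,&T(M-2T)\le M.\end{cases}$$

**Theorem 3 (when universality is free).** *Consider identical models with exactly $T$ outliers.*

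*(a) On every alphabet, $\delta^*$ attains the oracle exponent $2B(\mu,\nu)$ for all pairs with $2B(\mu,\nu)\le b^*$.*

*(b) Let $\mathcal X$ be finite, let $\mu,\nu$ have full support, and let $0<b=2B(\mu,\nu)<b^*$. Then $\mathrm{err}_n(\delta^*,P)=O(n^{-1/2}e^{-nb})$. Every test, even one that knows $\mu$ and $\nu$, has error probability $\Omega(n^{-1/2}e^{-nb})$ under its worst label.*

*(c) The threshold is sharp. If $|\mathcal X|\ge3$ and $b>b^*$, no test has $\mathcal E(\delta,P)\ge b(P)$ for all models with $0<b(P)\le b$.*

*(d) If $T\ge3$ and $N\ge5$, or if $T=2$ and $N\ge9$, then*
$$b^*=\tfrac12\log\big((T-1)(M-T-1)\big).$$

For example, with 3 outliers among 11 sequences, one test attains the oracle exponent for every pair of laws on $\mathbb R^d$ with $\rho(\mu,\nu)\ge14^{-1/4}\approx0.517$. For any fixed $T\ge2$ and any pair with $\rho>0$, the oracle exponent is attained exactly at all sufficiently large finite $M$.

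Next we treat the model of [2], where the label is any set of at most $T$ indices, possibly empty. Errors then include misclassification, false rejection and false alarm.

**Theorem 4 (unknown number of outliers).** *Put $K=M$ for identical models and $K=M-T+1$ for general models. For every $b>0$ the minimax exponent is at least $G_{1,K-1}(b)$. Equality holds if $|\mathcal X|\ge3$ and*
$$\frac{b}{e^b-1}\ge\frac{1+2\log K}{K}.\tag{3}$$

Each fixed finite $b$ satisfies (3) for all large $K$.

Finally we compare with the GLRT on finite alphabets. Let $Q_i$ be the empirical law of sequence $i$, and let $\bar Q_U$ be the average of the $Q_i$ over $i\in U$. The GLRT of [1] minimizes
$$\Gamma_S(Q)=\sum_{i\notin S}D(Q_i\|\bar Q_{S^c})$$
over $|S|=T$. Its version for identical outliers adds $\sum_{i\in S}D(Q_i\|\bar Q_S)$ to $\Gamma_S$.

**Theorem 5 (the GLRT is suboptimal).**

*(a) Let $T=1$, $M\ge3$ and $0<b<\log\frac{2M}{M-2}$. There is a full-support binary pair with $2B(\mu,\nu)=b$ at which the GLRT has exponent strictly below $A(b)=E_{\rm id}(b)$.*

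*(b) Let $T\ge2$, and let $\mu,\nu$ have full support with $2B(\mu,\nu)\le b^*$. If $\mu/\nu$ takes at least four values, both versions of the GLRT have exponent strictly below the value $2B(\mu,\nu)$ attained by $\delta^*$.*

## 3. Tests and converses from pairs of models

On a finite alphabet, write $D(Q\|P)=\sum_iD(Q_i\|P_i)$ and $B(P,P')=\sum_iB(P_i,P_i')$ for $M$-tuples of laws. Let $\lambda\circ\lambda'=\sqrt{\lambda\lambda'}/\rho(\lambda,\lambda')$, and define $P\circ P'$ coordinatewise. Expanding the logarithms gives
$$D(Q\|P)+D(Q\|P')=2D(Q\|P\circ P')+2B(P,P').\tag{4}$$
If $B(P,P')=\infty$, the left side is infinite. When $\rho(\lambda,\lambda')>0$, put
$$\eta(\lambda,\lambda')=D(\lambda\circ\lambda'\|\lambda')-D(\lambda\circ\lambda'\|\lambda)=\frac1{\rho(\lambda,\lambda')}\sum\sqrt{\lambda\lambda'}\,\log\frac{\lambda}{\lambda'},$$
omitting letters where $\lambda\lambda'=0$. This function is continuous. By (4), $|\eta|\le2B$, and $\eta=2B$ when $\lambda$ is a point mass.

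Call $P,P'$ *balanced* if $\sum_i\eta(P_i,P_i')=0$. In that case $Q=P\circ P'$ satisfies $D(Q\|P)=D(Q\|P')=B(P,P')$.

Let $\mathcal C$ be any of our four classes: identical or general, with exactly or at most $T$ outliers.

**Lemma 1.** *Let $w:[0,\infty]\to\mathbb R$ be continuous. Suppose that, on every finite alphabet, models in $\mathcal C$ with different labels satisfy*
$$2B(P,P')\ge w(b(P))+w(b(P')).\tag{5}$$
*On a finite alphabet, let $Q$ be the tuple of empirical laws, and output the label of a minimizer of $D(Q\|P)-w(b(P))$ over $\mathcal C$. This test has*
$$\mathrm{err}_n\le(n+1)^{M|\mathcal X|}e^{-nw(b(P))}.$$
*On every standard Borel alphabet, some test has $\mathcal E(\delta,P)\ge w(b(P))$ for all $P\in\mathcal C$.*

*Proof.* A minimizer $P'$ exists by compactness and lower semicontinuity. If its label differs from that of the true model $P$, then (4) and (5) give
$$2\big[D(Q\|P)-w(b(P))\big]\ge D(Q\|P)+D(Q\|P')-w(b(P))-w(b(P'))\ge0.$$
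There are at most $(n+1)^{M|\mathcal X|}$ empirical tuples, and each has probability at most $e^{-nD(Q\|P)}$. This proves the first claim.

In general, take increasing finite partitions that generate the Borel sets. Refine them so slowly that the partition used at time $n$ has $o(n/\log n)$ cells, and apply the finite test to the cell indices. The densities of $\mu_i$ and $\nu$ with respect to $(\mu_i+\nu)/2$ are bounded, and their conditional expectations on the partitions converge almost surely. By dominated convergence, the separation of the quantized model tends to $b(P)$. Continuity of $w$ finishes the proof. ∎

**Corollary.** *Let $f:[0,\infty]\to\mathbb R$ be continuous and nondecreasing. Suppose $B(P,P')\ge f(\min\{b(P),b(P')\})$ whenever the labels differ. Then for each $b$, some test has exponent at least $f(b)$ on all models with $b(P)\ge b$.*

*Proof.* Take $w(z)=2f(\min\{z,b\})-f(b)$. For $z\le z'$ we have $w(z)+w(z')\le w(z)+f(b)\le2f(z)$, so (5) holds. ∎

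**Lemma 2.** *Let $P,P'$ be finitely supported models with different labels $S,S'$, and let $Q$ be any tuple of laws. Every test satisfies $\mathcal E(\delta,P)\le D(Q\|P)$ or $\mathcal E(\delta,P')\le D(Q\|P')$. In particular, for a balanced pair, one of the two exponents is at most $B(P,P')$.*

*Proof.* We may assume both divergences are finite. Draw the data from $Q$. One of the events $\{\delta_n\ne S\}$ and $\{\delta_n\ne S'\}$, say the first, has probability at least $1/2$ for infinitely many $n$. With probability tending to one, the log-likelihood ratio of $Q$ to $P$ is at most $n(D(Q\|P)+\varepsilon)$. Along those $n$,
$$\mathrm{err}_n(\delta,P)\ge(\tfrac12-o(1))\,e^{-n(D(Q\|P)+\varepsilon)}.\qquad∎$$

## 4. Four points on a sphere

Let $\mu,\nu,\mu',\nu'$ be laws on a finite set. Their square roots $u,v,u',v'$ are nonnegative unit vectors, and $\rho$ is their inner product. Write
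$$r=\langle u,v\rangle,\quad r'=\langle u',v'\rangle,\quad a=\langle u,v'\rangle,\quad a'=\langle u',v\rangle,\quad c=\langle v,v'\rangle,\quad d=\langle u,u'\rangle.$$
Put $b=-2\log r$ and $b'=-2\log r'$. The angle $\angle=\arccos\rho$ satisfies the triangle inequality. We use the convention $0^0=1$.

**Lemma 3.**

*(i) For $s\ge0$ and $t>0$,* $\ -\log(aa'd^sc^t)\ge F_{s,t}(\min\{b,b'\})$.

*(ii)* $-2\log\big((aa')^Tc^N\big)\ge G_{2T,N}(b)+G_{2T,N}(b')$.

*(iii) If $T\ge2$ and $\sigma=\frac12[p(1-d^2)+q(1-c^2)]$, then*
$$-2\log(aa'd^pc^q)\ge[\sigma-\log(r^2+\sigma/\kappa)]+[\sigma-\log(r'^2+\sigma/\kappa)]\ge H(b)+H(b').$$

*Proof.* (i) Let $\cos\theta=\max\{r,r'\}$. Write $c=\cos2x$ and $d=\cos2y$ with $x,y\in[0,\pi/4]$. By Cauchy–Schwarz,
$$a+a'-r-r'=\langle u-u',v'-v\rangle\le4\sin x\sin y,$$
$$a+a'+r+r'=\langle u+u',v'+v\rangle\le4\cos x\cos y.$$
The first inequality, and the sum of the two, give
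$$\sqrt{aa'}\le\frac{a+a'}2\le\min\{\cos\theta+2\sin x\sin y,\ \cos(x-y)\}.$$
If $x+y\le\theta$, this proves (i). Otherwise multiply $x$ and $y$ by $\theta/(x+y)$ to get a feasible point $(\tilde x,\tilde y)$. It satisfies
$$\cos\theta+2\sin\tilde x\sin\tilde y=\cos(\tilde x-\tilde y)\ge\cos(x-y),$$
together with $\cos2\tilde x\ge c$ and $\cos2\tilde y\ge d$. Again (i) follows.

(ii) Let $\theta=\angle(\mu,\nu)$ and $\alpha=\min\{\angle(\nu,\nu'),\theta\}$. Then $a\le\cos(\theta-\alpha)$ and $c\le\cos\alpha$. Hence $-\log(a^{2T}c^N)\ge G_{2T,N}(b)$. Add the corresponding bound for $a'$.

(iii) In the exterior square, $rr'-aa'=\langle u\wedge u',v\wedge v'\rangle$. Also $\|u\wedge u'\|^2=1-d^2$ and $\|v\wedge v'\|^2=1-c^2$. Therefore
$$aa'\le rr'+\sqrt{(1-c^2)(1-d^2)}\le rr'+\sigma/\kappa\le\sqrt{(r^2+\sigma/\kappa)(r'^2+\sigma/\kappa)}.$$
Finally, $-\log z\ge1-z$ gives $-2\log(d^pc^q)\ge2\sigma$. ∎

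**Lemma 4.** *For all $s\ge0$, $t>0$ and $b$, there are laws $\mu,\nu$ on $\{1,2,3,4\}$ with $2B(\mu,\nu)=b$ and the following property. If $\mu',\nu'$ are obtained by exchanging letters 1 and 2, then $-\log(aa'd^sc^t)=F_{s,t}(b)$. If $s=0$, letter 3 can be left unused.*

*Proof.* Let $(x,y)$ be a minimizer in $F_{s,t}(b)$. For $\gamma\in[0,1]$ put
$$u_2=\gamma\sin(\tfrac\pi4-y),\quad u_1=u_2+\sqrt2\sin y,\qquad v_1=\gamma\sin(\tfrac\pi4-x),\quad v_2=v_1+\sqrt2\sin x.$$
At $\gamma=1$ we have $u_1=\cos(\frac\pi4-y)$ and $v_2=\cos(\frac\pi4-x)$. So for every $\gamma\le1$ we can complete these to nonnegative unit vectors $u=(u_1,u_2,u_3,0)$ and $v=(v_1,v_2,0,v_4)$.

The product $\langle u,v\rangle$ is $0$ at $\gamma=0$, and is $\cos(x+y)\ge\cos\theta$ at $\gamma=1$. Choose $\gamma$ so that it equals $\cos\theta$. Then
$$d=1-(u_1-u_2)^2=\cos2y,\qquad c=\cos2x,$$
$$a=a'=r+(u_1-u_2)(v_2-v_1)=\cos\theta+2\sin x\sin y,$$
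as required.

If $x+y=\theta$, take $\gamma=1$; then only letters 1 and 2 are used. If $s=0$, the objective is nonincreasing in $y$, so we may assume $x+y=\theta$ or $y=\pi/4$. In both cases $u_3=0$. ∎

Lemmas 3(i) and 4 show that $F_{s,t}$ is nondecreasing. Indeed, the proof of Lemma 3(i) works for any $\theta$ with $\cos\theta\ge\max\{r,r'\}$.

**Lemma 5.** *Let $z>0$ solve $(t+1)z^2+tz\cos\theta=1$. Then*
$$F_{0,t}(b)=\begin{cases}G_{2,t}(b),& e^b\le 2(t+2)/t,\\ -2\log\sin\theta-t\log\sin2\theta,& 2(t+2)/t\le e^b\le1+(t+2)^2/t^2,\\ -2\log(\cos\theta+z)-t\log(1-z^2),& e^b\ge1+(t+2)^2/t^2.\end{cases}$$
*In the first case a minimizer is $x=\alpha/2$, $y=\theta-\alpha/2$, where $(\alpha,\beta)$ is the minimizer in $G_{2,t}(b)$. It has $y<\pi/4$ when $e^b<2(t+2)/t$.*

*Proof.* Take $y=\min\{\pi/4,\theta-x\}$.

For $x\ge\theta-\pi/4$ the objective is the convex function $-2\log\cos(\theta-2x)-t\log\cos2x$. Its stationary point is $x=\alpha/2$, with value $G_{2,t}(b)$. This point is in range exactly when $\theta+\beta\le\pi/2$, that is, when $\tau^2\le4t/(t+4)$. By (1), this means $e^b\le2(t+2)/t$.

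For $x\le\theta-\pi/4$, put $\zeta=\sqrt2\sin x$. The objective is the convex function $-2\log(\cos\theta+\zeta)-t\log(1-\zeta^2)$, with stationary point $\zeta=z$. This point is in the range $\zeta\le\sin\theta-\cos\theta$ exactly when $\tan\theta\ge(t+2)/t$.

The two conditions exclude each other. A piece whose stationary point is out of range is minimized at the junction $x=\theta-\pi/4$. The value there is the middle formula. ∎

## 5. Proofs of Theorems 1 and 2

Consider identical models $P=(S,\nu,\mu)$ and $P'=(S',\nu',\mu')$ with $|S|=|S'|=T$ and $|S\setminus S'|=j\ge1$. Then
$$B(P,P')=B_j:=-\log\big((aa')^jd^{\,T-j}c^{\,M-T-j}\big).$$
The powers are affine in $j$. So for $1<j<T$,
$$B_j=\frac{(T-j)B_1+(j-1)B_T}{T-1}.\tag{6}$$

**Theorem 1, achievability.** Let $b_0=\min\{b(P),b(P')\}$. Lemma 3(i) gives $B_1\ge F_{p,q}(b_0)$ and $B_T\ge TF_{0,N/T}(b_0)$. By (6), $B(P,P')\ge E_{\rm id}(b_0)$. Now apply the Corollary.

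For general models, let $\mu$ maximize $\rho(\mu_i,\nu')$ over $i\in S\setminus S'$. Let $\mu'$ maximize $\rho(\mu_i',\nu)$ over $i\in S'\setminus S$. Discarding the coordinates in $S\cap S'$ gives
$$B(P,P')\ge-\log\big((aa')^jc^{M-T-j}\big).$$
The same interpolation and Lemma 3(i) bound this below by $E_{\rm gen}(b_0)$. Apply the Corollary again.

**Theorem 1, converse.** Use the laws of Lemma 4, either with $(s,t)=(p,q)$ and $j=1$, or with $(s,t)=(0,N/T)$ and $j=T$. Both models have separation $b$. Their distance $B(P,P')$ is $F_{p,q}(b)$ or $TF_{0,N/T}(b)$, respectively.

Exchange letters 1 and 2, and at the same time exchange the coordinates in $S\setminus S'$ with those in $S'\setminus S$. This swaps $P$ and $P'$, so the pair is balanced. Lemma 2 gives the converse for $E_{\rm id}$.

For $E_{\rm gen}$, the pair with $j=T$ still applies. For $j=1$, use Lemma 4 with $(s,t)=(0,q)$. In both models, give the $T-1$ common outliers the point mass at the unused letter 3. The pair is balanced, has separation $b$, and has $B(P,P')=F_{0,q}(b)$. ∎

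**Theorem 2.** Lemma 3(ii), Lemma 3(iii) and (6) give (5) with $w=A$. The test of Lemma 1 is then $\delta^*$, which proves both error bounds.

If $e^b\le2M/N$, Lemma 5 gives $TF_{0,N/T}(b)=G_{2T,N}(b)$. This settles $T=1$. If $T\ge2$ and also $e^b\le\kappa$, then $H(b)=b\ge F_{p,q}(b)$, by taking $x=y=0$. Thus $A(b)\ge E_{\rm id}(b)$. The reverse inequality follows from Theorem 1, because $A$ is nondecreasing and is achieved by $\delta^*$. ∎

## 6. Proof of Theorem 3

Write $G=G_{2T,N}$.

### Part (a)

For $0<b\le b^*$, concavity gives $G(b)\ge b$, and $H(b)=b$. So $A(b)=b$, and Theorem 2 applies.

### Part (d)

Let $b_1$ correspond to $\tau^2=TN$ in (1). Then
$$e^{G(b_1)-b_1}=\frac14\Big(1+\frac N{4T}\Big)^{T-1}\Big(1+\frac TN\Big)^{N/2-1}.$$
Both powers increase with $T$ and $N$ in the stated range, because $(1+k/z)^{z-l}$ increases in $z$ for $k>0$ and $l\ge0$. Both exceed 2 at $(T,N)=(3,5)$ and at $(2,9)$. Hence $\bar b\ge b_1$. By Bernoulli's inequality,
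$$e^{\bar b}=e^{G(\bar b)}\ge e^{G(b_1)}\ge\Big(1+\frac N4\Big)\Big(1+\frac T2\Big)=\frac{p+q}2+1+\frac{(N-4)(T-2)}8>\kappa.$$

### Part (c)

**Case 1: $TN\le M$, or $TN>M$ and $\bar b<\log\kappa$.** Here $b^*=\bar b$. We claim that $\bar b<\log(2M/N)$.

This is clear if $\bar b=0$. Otherwise part (d) leaves two possibilities. If $N\le4$, then $\kappa<M/2\le2M/N$. If $T=2$ and $N\le8$, then $\kappa=\sqrt{N+1}\le3\le2M/N$. The claim follows.

Choose $b_0$ with $\bar b<b_0<\min\{b,\log(2M/N)\}$. By Lemma 5, the balanced pair of Section 5 with $j=T$ and separation $b_0$ is binary. It has $B(P,P')=G(b_0)<b_0$, so Lemma 2 applies.

**Case 2: $TN>M$ and $b^*=\log\kappa$.** We construct ternary models with $j=1$ and separations in $(0,b)$ such that $Q=P\circ P'$ satisfies
$$D(Q\|P)<b(P),\qquad D(Q\|P')<b(P').\tag{7}$$
Lemma 2 then finishes the proof. Put
$$J=\log\frac{aa'd^pc^q}{rr'},\qquad I=[D(Q\|P')-b(P')]-[D(Q\|P)-b(P)].$$
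By (4), the two brackets sum to $-2J$. So (7) holds if $J>0$ and $I=0$.

*Step 1: making $J$ positive.* Choose unit vectors $u,v$ in the plane of the first two coordinates, positive in those coordinates, with $e^{-b}<\langle u,v\rangle^2<1/\kappa$. Choose unit vectors $\xi\perp u$ and $\zeta\perp v$ in that plane, with signs such that
$$\Delta:=-\langle u\wedge\xi,v\wedge\zeta\rangle=1.$$
Rotate the pair $(v,\zeta)$ slightly in $\mathbb R^3$ so that all three coordinates of $v$ are positive. With $r=\langle u,v\rangle$, we keep $r^2>e^{-b}$ and $\Delta>\kappa r^2$. For small $\varepsilon>0$ put
$$u'=u\cos\tfrac{\varepsilon}{\sqrt p}+\xi\sin\tfrac{\varepsilon}{\sqrt p},\qquad v'=v\cos\tfrac{\varepsilon}{\sqrt q}+\zeta\sin\tfrac{\varepsilon}{\sqrt q}.$$
These are nonnegative unit vectors, and $aa'-rr'=\Delta\sin\frac{\varepsilon}{\sqrt p}\sin\frac{\varepsilon}{\sqrt q}$. Hence
$$J=\Big(\frac{\Delta}{\kappa r^2}-1\Big)\varepsilon^2+o(\varepsilon^2)>0.$$

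*Step 2: making $I$ zero.* Let $|\omega|\le\omega_\varepsilon:=\varepsilon/\sqrt{\log(1/\varepsilon)}$, and let $e_3=(0,0,1)$. If $\omega>0$, replace $u$ by $\sqrt{1-\omega^2}\,u+\omega e_3$ and keep $u'$. If $\omega<0$, replace $u'$ by $\sqrt{1-\omega^2}\,u'+|\omega|e_3$ and keep $u$.

As a function of four unit vectors, $J$ is smooth near the base point $(u,v,u,v)$. Its derivative vanishes there, because $aa'-rr'=-\langle u\wedge u',v\wedge v'\rangle$, $\log c$ and $\log d$ all vanish to second order. So the replacement changes $J$ by $O(\varepsilon\omega_\varepsilon)=o(\varepsilon^2)$, and $J$ stays positive.

Next,
$$I=p\,\eta(\mu,\mu')+\eta(\mu,\nu')+\eta(\nu,\mu')+q\,\eta(\nu,\nu')+b(P)-b(P').$$
Letter 3 contributes nothing to $\eta(\mu,\mu')$, since $\mu(3)\mu'(3)=0$. Its contribution to $\eta(\mu,\nu')+\eta(\nu,\mu')$ is
$$-\Big(\frac{2v_3}{r}+o(1)\Big)\,\omega\log\frac1{|\omega|}.$$
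The remaining terms of $I$ are smooth near the base point and sum to zero there, so their total is $O(\varepsilon)$.

Since $\omega_\varepsilon\log(1/\omega_\varepsilon)/\varepsilon\to\infty$, the values of $I$ at $\pm\omega_\varepsilon$ have opposite signs for small $\varepsilon$. By continuity, $I=0$ at some $\omega$. Both separations tend to $-2\log r\in(0,b)$ as $\varepsilon\to0$. This proves (7).

### Part (b)

Constants $C$ and $\varepsilon$ below may depend on $M,T,\mu,\nu$. Since $0<b<b^*$, we have $A(b)=b$, $G(b)>b$ and $e^b<\kappa$.

Suppose $\delta^*$ errs at the empirical tuple $Q$. Let $P'$ be the model it selects, with label $S'$ and separation $b'$. Put $Z=D(Q\|P)-b$. Minimality of $P'$ and (4) give
$$2Z\ge2D(Q\|P\circ P')+R_j,\qquad R_j:=2B_j-b-A(b').$$
Lemma 3(ii) and (iii) give
$$R_T\ge G(b)-b>0,\qquad R_1\ge\sigma-\log(1+\sigma e^b/\kappa)\ge(1-e^b/\kappa)\,\sigma.$$
By (6), $j\ge2$ forces $Z\ge\varepsilon$ for a constant $\varepsilon>0$. Tuples with $Z\ge\varepsilon$ have total probability at most $(n+1)^{M|\mathcal X|}e^{-n(b+\varepsilon)}$, which is negligible.

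So fix $S'$ with $j=1$, and suppose $Z<\varepsilon$. Let $P^\circ=(S',\nu,\mu)$ and $Q^\circ=P\circ P^\circ$. Then $Q^\circ$ has full support and $D(Q^\circ\|P)=b$. The tuple $P\circ P'$ is a bounded function of $(u',v')$ that is smooth near $(u,v)$. Therefore
$$\|P\circ P'-Q^\circ\|^2\le C(\|u-u'\|^2+\|v-v'\|^2)\le C'\sigma.$$
Together with Pinsker's inequality, this gives
$$\|Q-Q^\circ\|^2\le CZ.\tag{8}$$
Shrink $\varepsilon$ so that all these $Q$ lie in a small ball of full-support tuples around $Q^\circ$.

The space of tuples has dimension $m=M(|\mathcal X|-1)$. Consider the erroneous tuples with $(k-1)/n\le Z<k/n$, for an integer $k\ge1$. By (8), they lie within $C\sqrt{k/n}$ of $Q^\circ$. The gradient of $D(\cdot\|P)$ at $Q^\circ$ is nonzero. So by Taylor's formula, they also lie within $Ck/n$ of a fixed hyperplane through $Q^\circ$.

Empirical tuples lie on a lattice of mesh $1/n$, so there are at most $Ck(kn)^{(m-1)/2}$ such tuples. By Stirling's formula, each has probability at most $Cn^{-m/2}e^{-nb-(k-1)}$. Summing over $k$ and $S'$ gives $O(n^{-1/2}e^{-nb})$.

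For the lower bound, let $\Lambda_n$ be the log-likelihood ratio of $P$ to $P^\circ$. The sum of the two error probabilities of any test is at least the sum, over all data, of the smaller of the two likelihoods. That is,
$$\mathrm{err}_n(\delta,P)+\mathrm{err}_n(\delta,P^\circ)\ge e^{-nb}\,\mathbb E_{Q^\circ}\,e^{-|\Lambda_n|/2}.$$
Under $Q^\circ$, $\Lambda_n$ is a sum of $n$ bounded i.i.d. variables with mean zero and positive variance. For a large constant $L$, the Berry–Esseen theorem gives $\Pr(|\Lambda_n|\le L)=\Omega(n^{-1/2})$. ∎

## 7. Proof of Theorem 4

**Achievability.** Let $P,P'$ have different labels. Let $\theta$ correspond to $b_0=\min\{b(P),b(P')\}$, and put $k=|S\triangle S'|\ge1$ and $\alpha=\angle(\nu,\nu')$.

By the triangle inequality, $\angle(P_i,P_i')\ge\theta-\alpha$ for $i\in S\triangle S'$. The $l=M-|S\cup S'|\ge1$ coordinates outside both labels have angle $\alpha$. Hence
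$$B(P,P')\ge G_{k,l}(b_0),\qquad k+l=M-|S\cap S'|\ge M-T+1.$$
For identical models with $S\cap S'\ne\emptyset$, take instead $\alpha=\min\{\angle(\nu,\nu'),\angle(\mu,\mu')\}$. The bound $\theta-\alpha$ still holds on $S\triangle S'$, and all other coordinates have angle at least $\alpha$. So for identical models we may always take $l=M-k$.

Thus $k,l\ge1$ and $k+l\ge K$ in every case. As a function of $(k,l)$, $G_{k,l}(b_0)$ is symmetric and nondecreasing. It is also concave, being a minimum of linear functions. Therefore
$$G_{k,l}\ge G_{1,k+l-1}\ge G_{1,K-1},$$
and the Corollary applies.

**Converse.** Note that $K\ge3$. Let $\alpha+\beta=\theta$ with $\tan\beta=(K-1)\tan\alpha$. Put $\lambda_\varphi=(\cos^2\varphi,\sin^2\varphi)$. For $0\le\varphi\le\pi/2-\theta$, let
$$\nu=\lambda_\varphi,\qquad\nu'=\lambda_{\varphi+\alpha},\qquad\mu=\lambda_{\varphi+\theta}.$$
On the first $K$ coordinates, let $P=(\mu,\nu,\dots,\nu)$ and $P'=(\nu',\dots,\nu')$. In the general class, the other $T-1$ coordinates are outliers in both models, with a point mass at a third letter.

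The labels differ, both separations are at least $b$, and $B(P,P')=G_{1,K-1}(b)$. By Lemma 2, it suffices to find a zero of the continuous function
$$I(\varphi)=\eta(\mu,\nu')+(K-1)\,\eta(\nu,\nu').$$

At $\varphi=\pi/2-\theta$, the law $\mu$ is a point mass. Since $\log(1+z)/z$ is decreasing and $\tan^2\theta=e^b-1$, condition (3) gives
$$I\ge\log(1+\tan^2\beta)-(K-1)\log(1+\tan^2\alpha)\ge\tan^2\beta\,\Big(\frac b{e^b-1}-\frac1{K-1}\Big)\ge0.$$

At $\varphi=0$, the law $\nu$ is a point mass. Put $R=\tan\theta/\tan\alpha$, so that $R\ge K$. Direct computation gives
$$I(0)=K\log(1+\tan^2\alpha)+\frac{2\tan\alpha\tan\theta}{1+\tan\alpha\tan\theta}\log R-b\le(e^b-1)\Big(\frac K{R^2}+\frac{2\log R}R\Big)-b.$$
The last bracket decreases for $R\ge3$, so it is at most $(1+2\log K)/K$. By (3), $I(0)\le0$. Hence $I$ has a zero. ∎

## 8. Proof of Theorem 5

Suppose that $\Gamma_S(Q)=\Gamma_{S'}(Q)$ at a full-support tuple $Q$. Suppose also that the gradients of $D(\cdot\|P)$ and $\Gamma_S-\Gamma_{S'}$ at $Q$ are linearly independent. Then some open set of tuples has $\Gamma_S>\Gamma_{S'}$ and divergence from $P$ below $D(Q\|P)$. The GLRT errs on this set. By the method of types, its exponent is strictly less than $D(Q\|P)$.

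We check these conditions in both cases. For $i\in U$, the gradient of $\sum_{k\in U}D(Q_k\|\bar Q_U)$ in $Q_i$ is $\log(Q_i/\bar Q_U)$, modulo constant functions.

**(a)** Take the binary balanced pair of Lemmas 4 and 5, with $S=\{1\}$ and $S'=\{2\}$. It has full support, and $2\tan\beta=(M-2)\tan\alpha$.

Describe a binary law $\lambda$ by its bias $\lambda(1)-\lambda(2)$. The bias of $\nu$ is $-\sin\alpha$. The tuple $Q=P\circ P'$ has biases $(z,-z,0,\dots,0)$, where
$$z=\frac{\sin\theta}{\cos\beta}=\frac M2\sin\alpha.$$
It satisfies $D(Q\|P)=E_{\rm id}(b)$, and $\Gamma_S(Q)=\Gamma_{S'}(Q)$ by symmetry.

Put $l_k=\operatorname{artanh}(z/k)$. With respect to the biases of $Q_2$ and $Q_3$, the two gradients are
$$(l_{M/2}-l_1,\ l_{M/2})\qquad\text{and}\qquad(l_{M-1}-l_1,\ 2l_{M-1}).$$
Their determinant is
$$l_1\,l_{M/2}\,l_{M-1}\Big(\frac1{l_1}-\frac2{l_{M/2}}+\frac1{l_{M-1}}\Big).$$
For $g(k)=\operatorname{artanh}(1/k)$ and $k>1$,
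$$\Big(\frac1g\Big)''=\frac{2(1-kg)}{(k^2-1)^2g^3}<0.$$
So $1/l_k$ is strictly concave in $k$. Since $M/2$ is the midpoint of $1$ and $M-1$, the determinant is nonzero.

**(b)** Use the tuple $Q^\circ$ of Section 6. There the scores of $S$ and $S'$ tie, and $D(Q^\circ\|P)=2B(\mu,\nu)$. Let $S\setminus S'=\{i\}$ and $\ell=\log(\mu/\nu)$.

Modulo constants, the gradient of $D(\cdot\|P)$ in $Q_i$ is $-\ell/2$. That of $\Gamma_S-\Gamma_{S'}$ is
$$\psi(\ell)=\log(1+qre^{-\ell/2})-\log(1+pre^{\ell/2}),$$
where the second term is absent for the GLRT of [1]. In that case $\psi$ is strictly convex.

Otherwise $\psi''(\ell)=0$ exactly when $|\log(qr)-\ell/2|=|\log(pr)+\ell/2|$. Since $pqr^2\ge\kappa>1$, this equation has only one solution. By Rolle's theorem, in either case $\psi$ agrees with an affine function at no more than three points. As $\ell$ takes at least four values, the gradients are independent. ∎

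## 9. What remains open

Theorem 1 covers every separation, but its test uses the level $b$. Beyond the ranges in Theorems 2 and 3, we have not determined the best performance of a single test across all levels. Outside (3), Theorem 4 gives only a lower bound. We make no claim that the tests are computationally efficient.
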